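\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\GG{\Gamma}
\newcommand\cK{{\mathcal K}}
\newcommand\cT{{\mathcal T}}
\newcommand\cM{{\mathcal M}}
\newcommand\wM{\widetilde{\mathcal M}}
\newcommand\out{\mathrm{Out}}
\newcommand\SP{\mathrm{Sp}}
\newcommand\ra{\rightarrow}
\newcommand\ssm{\smallsetminus}
\newcommand\dd{\partial}
\newcommand\gm{\gamma}
\newcommand\ol{\overline}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Separating twists and the weight filtration:\\
a short proof of the theorems of Johnson and Boggi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{g,n}$, with $2g-2+n>0$, be an oriented surface of genus $g$ with $n$ punctures. A theorem of Boggi,
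due to Johnson for $n\leq 1$, says that a pure mapping class of $S_{g,n}$ is a product of twists along
separating circles exactly when its outer action on $\pi_1(S_{g,n})/W^3\pi_1(S_{g,n})$ is trivial. We give a
short topological proof for all $g$ and $n$. Johnson's theorem is not assumed. It is deduced from the
Birman--Powell generators of the Torelli group, without induction on the genus and without tables of relations.
\end{abstract}

\section{Introduction}\label{intro}
Let $\wM_{g,n}$, where $2g-2+n>0$, denote the moduli stack of stable complex curves of compact type with genus
$g$ and $n$ marked points. The locus of smooth curves has as fundamental group the Teichm\"uller group
$\GG_{g,n}$, that is, the pure mapping class group of the $n$-punctured surface $S_{g,n}$. Adding the boundary
kills the subgroup $\cK_{g,n}$ generated by the Dehn twists along separating circles. To understand
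$\pi_1(\wM_{g,n})=\GG_{g,n}/\cK_{g,n}$, one must therefore be able to recognize the elements of $\cK_{g,n}$.

The central theorem of Boggi's paper \cite{B1} does this. Write $\Pi_{g,n}$ for the fundamental group of
$S_{g,n}$ and $W^\bullet$ for its weight filtration. Then $\cK_{g,n}$ is the kernel of
$$\rho_{W^3}:\GG_{g,n}\ra\out(\Pi_{g,n}/W^3\Pi_{g,n}).$$
We reprove this statement in full as Theorem~\ref{main}.

The proof in \cite{B1} goes through compactified level structures, profinite completions and the residual
finiteness of $\pi_1(\wM_{g,n})$. It takes as known the case $n\leq 1$, which is Johnson's theorem \cite{J2}
and is where most of the difficulty lies. Johnson lifts a basis of the image of his homomorphism to the Torelli
group. He then verifies, by long calculations, that modulo separating twists these lifts generate a normal
subgroup and commute. Putman \cite{P4} found a much less computational proof. It is a double induction, on the
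genus and on the number of boundary components, which requires a stronger statement about Torelli groups of
subsurfaces. It uses Birman exact sequences for these groups and for their Johnson kernels, together with the
generation theorem of \cite{P3}.

We keep Johnson's plan, but replace both of his calculations by one observation. Fix $g$ disjoint handles on the
closed surface. Modulo separating twists, we attach to each handle a group $A_i$, which is normalized by the
mapping classes fixing that handle and centralized by those among them which lie in the Torelli group. The
observation is that {\it the group generated by all the $A_i$ is already generated by any $g-2$ of them}.
Each Lickorish generator fixes $g-2$ handles, and normality follows. So does a suitable bounding pair map, and
commutativity follows. This is carried out in Section~\ref{closed}. In Section~\ref{punctures}, the punctures
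are added one at a time with the ordinary Birman exact sequence.

Apart from textbook material, the only input is the Birman--Powell theorem on generators of the Torelli group,
on which the earlier proofs also draw. All the quoted results are stated in Section~\ref{prelim}.

Several of our tools have appeared before, although we prove what we need of them. Lemma~\ref{handles} is well
known (cf.\ the appendix of \cite{P1} and Lemma~2.1 in \cite{B2}). Its proof is modelled on an argument in
\cite{HM}, and it is applied to point pushing in \cite{B2} as it is here. Pushing one side of a non-separating
circle along commutators is a technique of van den Berg \cite{vdB} and Putman \cite{P1}, and Lemma~\ref{psi} is
a counterpart of the Birman exact sequence for the Johnson kernel in \S4 of \cite{P4}. The elements in
Lemma~\ref{symmetry} are the commutators of simply intersecting pairs studied in \cite{P2} and \cite{Ch}.
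Generators of the Torelli group are organized around a fixed system of handles in \cite{P3} and \cite{CP}.

\section{Teichm\"uller groups and the weight filtration}\label{prelim}
Here we fix the notation and collect the classical facts to be used. Put $H:=H_1(S_g,\Z)$ and let
$\omega\in\wedge^2H$ be the symplectic class. For $\Pi=\Pi_{g,n}$, the two relevant terms of the weight
filtration are
$$W^2\Pi=\ker(\Pi\ra H),\qquad W^3\Pi=[\Pi,W^2\Pi].$$
(The definition of $W^3\Pi$ in \cite{B1} has a further factor $[N,\Pi]$, with $N=\ker(\Pi_{g,n}\ra\Pi_g)$. It
is redundant because $N\leq W^2\Pi$.) Thus $W^2\Pi/W^3\Pi$ is central in $\Pi/W^3\Pi$. The Torelli group
$\cT_{g,n}$ is the kernel of the action of $\GG_{g,n}$ on $H$. It contains $\ker\rho_{W^3}$.

Loops are composed from left to right, and $[x,y]=xyx^{-1}y^{-1}$. An oriented circle and its homology class
get the same name. A {\it handle} is an embedded one-holed torus $Y$ containing no puncture. We put
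$\omega_Y:=\alpha\wedge\beta$, for any basis of $H_1(Y)$ with $\alpha\cdot\beta=1$. A mapping class
{\it fixes} $Y$ if it has a representative which is the identity on $Y$. A {\it bounding pair map} is a product
$\tau_a\tau_{a'}^{-1}$ of twists along disjoint non-separating circles which together bound a subsurface.

We shall use the following five facts.

\medskip\noindent
(A) {\it The Birman exact sequence} (\cite{FM}, \S4.2). For $2g-2+n>0$, filling in the last puncture gives
$$1\ra\Pi_{g,n}\stackrel{p}{\ra}\GG_{g,n+1}\ra\GG_{g,n}\ra 1,$$
and $f\,p(\gm)f^{-1}=p(f_*\gm)$ for $f\in\GG_{g,n+1}$. For a simple loop $\gm$, one has
$p(\gm)=\tau_{\gm'}\tau_{\gm''}^{-1}$, where $\gm'$ and $\gm''$ are the parallel circles to the right and to the
left of $\gm$. (We choose the direction of Dehn twists so that this is the correct sign.) The same holds for
surfaces with boundary of negative Euler characteristic.

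\medskip\noindent
(B) {\it Collapsing a boundary circle} (\cite{FM}, Proposition~3.19). Let $\GG(F)$ be the pure mapping class
group, relative to the boundary, of a surface $F$ with $\chi(F)<0$. Collapsing a boundary circle to a marked
point induces an epimorphism of pure mapping class groups. Its kernel is generated by the twist along that
circle, which is central.

\medskip\noindent
(C) {\it Lickorish generators} (\cite{FM}, Theorem~4.13). There are disjoint handles $X_1,\ldots,X_g$ on $S_g$
such that $\GG_g$ is generated by twists along circles each meeting at most two of the $X_i$. Indeed, Lickorish's
system consists of two circles in each handle and $g-1$ circles linking consecutive handles.

\medskip\noindent
(D) {\it The Birman--Powell theorem} (\cite{Bi}, \cite{Po}; see Theorem~1 in \cite{HM}). The group $\cT_g$ is
generated by separating twists and bounding pair maps. For $g=2$, the latter are trivial, so that $\cT_2=\cK_2$.

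\medskip\noindent
(E) {\it Johnson's homomorphism} (\cite{J1}; see \cite{FM}, \S6.6). Let $g\geq 3$. Assigning to $f\in\cT_g$ the map
$\gm\mapsto f(\gm)\gm^{-1}$ from $H$ to $W^2\Pi_g/W^3\Pi_g$, taken modulo the maps which come from inner
automorphisms, yields a homomorphism
$$j:\cT_g\ra\wedge^3H/(\omega\wedge H).$$
By construction, $j$ vanishes on $\ker\rho_{W^3}$. Let $Y$ be a handle and $a$ an oriented non-separating circle
disjoint from $Y$. Suppose that $a$, $\dd Y$ and a third circle $a'$ bound a pair of pants lying to the left of
$a$. Then, with a suitable choice of the overall sign of $j$,
\begin{equation}\label{jBP}
j(\tau_a\tau_{a'}^{-1})=a\wedge\omega_Y.
\end{equation}
Nothing else about $j$ or its kernel is assumed.

\begin{lemma}\label{easy}For $2g-2+n>0$, we have $\cK_{g,n}\leq\ker\rho_{W^3}$.
\end{lemma}
\begin{proof}Place the base point next to a separating circle $\gm$. The group $\Pi$ is generated by the
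fundamental groups of the two sides. The twist $\tau_\gm$ is the identity on one of them and conjugation by
$\gm^{\pm1}$ on the other. As $\gm\in W^2\Pi$, this conjugation is trivial modulo $W^3\Pi$.
\end{proof}

\begin{lemma}\label{handles}Let $2g-2+n>0$.
\begin{enumerate}
\item The group $W^2\Pi_{g,n}$ is normally generated by boundaries of handles and loops around the punctures. For
$n\leq 1$, it is the commutator subgroup, and boundaries of handles suffice.
\item The classes $\omega_Y$ of the handles of $S_{g,n}$ span $\wedge^2H$.
\item $p(W^2\Pi_{g,n})\leq\cK_{g,n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}For $g=0$, (i) and (ii) are clear. For $g\geq1$, realize $S_g$ as a regular $4g$-gon with opposite
sides identified, and put the punctures in its interior. The sides become simple loops $x_1,\ldots,x_{2g}$ at
the unique vertex, and they form a basis of $H$. Together with loops around the punctures, which are not needed
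for $n\leq 1$, they generate $\Pi_{g,n}$. The half-turn of the polygon induces a half-turn of $S_g$ about the
vertex, which exchanges the two ends of each $x_i$. Hence any two of these loops cross at the vertex. A regular
neighbourhood of $x_i\cup x_k$ is then a handle $Y$, with boundary conjugate to $[x_i,x_k]^{\pm1}$ and with
$\omega_Y=\pm x_i\wedge x_k$. This gives (i) and (ii).

Each normal generator in (i) is conjugate to a separating simple loop $\gm$. For such a loop, both circles in
$p(\gm)=\tau_{\gm'}\tau_{\gm''}^{-1}$ separate. Since $\cK_{g,n+1}$ is normal, (iii) follows.
\end{proof}

\section{The Torelli group modulo separating twists}\label{closed}
Throughout this section, $S=S_g$ is closed of genus $g\geq 3$, and
$$G:=\GG_g/\cK_g,\qquad I:=\cT_g/\cK_g.$$
Mapping classes and their images in $G$ are denoted alike. By Lemma~\ref{easy}, $j$ is defined on $I$, and we
have to show that it is injective there. We produce elements of $I$ in two ways. The first is to push a handle
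around the surface.

\begin{lemma}\label{phi}For every handle $Y\subset S$, there is a homomorphism $\phi_Y:H\ra I$, trivial on
$H_1(Y)$, such that:
\begin{enumerate}
\item $\phi_Y(a)=\tau_a\tau_{a'}^{-1}$, for all circles $a,a'$ as in $(\ref{jBP})$;
\item $f\phi_Y(v)f^{-1}=\phi_Y(f_*v)$, for all $v\in H$ and all $f$ fixing $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}The quotient $S/Y$ is a surface of genus $g-1$ with a marked point. Since $\tau_{\dd Y}=1$ in $G$,
extension by the identity on $Y$ defines, by (B), a homomorphism $\GG_{g-1,1}\ra G$. It kills $\cK_{g-1,1}$,
because a circle separating $S\ssm Y$ separates $S$. By Lemma~\ref{handles}(iii), its composition with
$p:\Pi_{g-1}\ra\GG_{g-1,1}$ factors through $H_1(S/Y)=H/H_1(Y)$. This defines $\phi_Y:H\ra G$.

The pair of pants bounded by $a$, $a'$ and $\dd Y$ becomes in $S/Y$ an annulus around a simple loop in the class of
$a$. So (i) and (ii) are the two formulas of (A). By (i), $\phi_Y$ takes its values in $I$.
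\end{proof}

The second way is to cut along a non-separating circle $a$ and push one of its two sides. Put
$V_a:=a^\perp/\Z a$, where $a^\perp\leq H$ is the orthogonal of $a$ for the intersection form.

\begin{lemma}\label{psi}For every oriented non-separating circle $a\subset S$, there is a homomorphism
$\psi_a:\wedge^2V_a\ra I$ such that:
\begin{enumerate}
\item $\psi_a(\omega_Y)=\phi_Y(a)$, for every handle $Y\subset S\ssm a$;
\item $\psi_a(\omega_{Y_1}+\cdots+\omega_{Y_{g-1}})=1$, for disjoint handles $Y_1,\ldots,Y_{g-1}\subset S\ssm a$;
\item $f\psi_a(\xi)f^{-1}=\psi_a(f_*\xi)$, whenever $f$ is the identity near $a$;
\item $j(\psi_a(\xi))=a\wedge\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}Let $F$ be the surface $S$ cut along $a$ and let $G_a$ be the image of $\GG(F)$ in $G$. The twist
$\tau_a$ is central in $G_a$, and its non-zero powers act non-trivially on $H$. So $I\cap G_a$ embeds in
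$\ol{G}_a:=G_a/\langle\tau_a\rangle$, and we regard it as a subgroup of the latter.

Collapse the boundary circles of $F$ to two points $P^+$ and $P^-$, where $P^+$ comes from the left side of $a$.
This gives a closed surface $\Sigma$ of genus $g-1$ and, by (B), a homomorphism $\GG_{g-1,2}\ra\ol{G}_a$. Composing
it with $p$, we obtain
$$q:\pi:=\pi_1(\Sigma\ssm\{P^-\},P^+)\ra\ol{G}_a.$$
The abelianization of $\pi$ is $V_a$. We claim that {\it $q([\pi,\pi])$ lies in $I\cap G_a$ and is central in
$q(\pi)$}.

Let $Y_1,\ldots,Y_{g-1}$ be disjoint handles in $S\ssm a$. Join them to $P^+$ by arcs meeting only at $P^+$. This
can be done so that $\pi$ has standard simple generators $\alpha_i,\beta_i$, lying in a thin neighbourhood of $Y_i$
and its arc, with the following properties: $\alpha_i\cdot\beta_i=1$; the commutator
$\delta_i:=[\alpha_i,\beta_i]$ is a simple loop encircling $Y_i$, with $Y_i$ to its right; and
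$\delta_1\cdots\delta_{g-1}$ is a simple loop around $P^-$.

By (A), $p(\delta_i)=\tau_{\dd Y_i}\tau_{a'}^{-1}$, where $a$, $a'$ and $\dd Y_i$ bound a pair of pants to the left
of $a$. Also, $p(\delta_1\cdots\delta_{g-1})^{\pm 1}$ is the twist along the boundary of a disc containing $P^+$
and $P^-$, and this circle separates $S$. Since separating twists and $\tau_a$ are trivial in $\ol{G}_a$, we get
\begin{equation}\label{delta}
q(\delta_i)=\phi_{Y_i}(a),\qquad q(\delta_1)\cdots q(\delta_{g-1})=1.
\end{equation}
For $k\neq i$, the elements $q(\alpha_k)$ and $q(\beta_k)$ are products of twists along circles which miss $Y_i$
and $a$. By Lemma~\ref{phi}(ii), they commute with $q(\delta_i)$. In particular, $q(\delta_1)$ commutes with
$q(\alpha_k)$ and $q(\beta_k)$ for $k>1$. It commutes with $q(\alpha_1)$ and $q(\beta_1)$ too, because its inverse
is $q(\delta_2)\cdots q(\delta_{g-1})$. Thus $q(\delta_1)$ is central in $q(\pi)$ and lies in $I\cap G_a$. Any
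handle in $S\ssm a$ can be taken as $Y_1$, so the claim follows from Lemma~\ref{handles}(i).

By the claim, $(u,v)\mapsto[q(u),q(v)]$ is an alternating bilinear map on $V_a$, with values in an abelian subgroup
of $I\cap G_a$. We define
$$\psi_a(u\wedge v):=[q(u),q(v)].$$
Then (i) and (ii) restate (\ref{delta}), and (iii) is the equivariance of $p$. By Lemma~\ref{handles}(ii), it is
enough to check (iv) for $\xi=\omega_Y$, where it follows from (i) and (\ref{jBP}).
\end{proof}

The maps attached to different circles are related as follows.

\begin{lemma}\label{symmetry}Let $x,y,z$ be disjoint oriented circles on $S$ whose union has connected complement.
Then $\psi_x(y\wedge z)$, $\psi_y(z\wedge x)$ and $\psi_z(x\wedge y)$ each generate the same cyclic subgroup of $I$.
\end{lemma}
\begin{proof}Joining the left sides of the three circles by two arcs and thickening, we find a four-holed sphere
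$L\subset S$ which has $x,y,z$ among its boundary circles and lies to the left of each. Let $D$ be the image of
$\GG(L)$ in $G$. As the three circles play the same role, it suffices to show that $\psi_x(y\wedge z)$ generates
$[D,D]$.

The group $\GG(L)$ is generated by twists. Circles in $L$ have zero algebraic intersection, so these twists act on
$H$ by commuting transvections. Hence $[D,D]\leq I\cap G_x$, and this group can be computed in $\ol{G}_x$. We use
the notation of the previous proof, with $a=x$.

Collapsing $x$ to $P^+$ turns $L$ into a pair of pants. Its fundamental group is generated by two loops
$\eta,\zeta$ in the classes $y,z$, and its mapping class group is generated by the boundary twists. By (A) and (B),
the image $\ol{D}$ of $D$ in $\ol{G}_x$ is generated by $q(\eta)$, $q(\zeta)$ and the boundary twists, which are
central in $\ol{D}$. The element $[q(\eta),q(\zeta)]=\psi_x(y\wedge z)$ commutes with $q(\eta)$ and $q(\zeta)$, so
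it generates $[\ol{D},\ol{D}]$.
\end{proof}

We are ready for Johnson's theorem.

\begin{theorem}\label{johnson}For $g\geq 3$, the map $j:I\ra\wedge^3H/(\omega\wedge H)$ is an isomorphism. In
particular, $\ker\rho_{W^3}=\cK_g$.
\end{theorem}
\begin{proof}Take the handles $X_1,\ldots,X_g$ of (C). Inside $X_i$, choose circles $a_i,b_i$ meeting once, with
$a_i\cdot b_i=1$, and put $B_i:=\{a_i,b_i\}$. These circles form a basis of $H$. To each monomial $m$ of the
corresponding basis of $\wedge^3H$, we assign an element $e(m)\in I$:
$$\begin{array}{ll}
e(x\wedge a_k\wedge b_k):=\psi_x(a_k\wedge b_k)=\phi_{X_k}(x),&\quad x\in B_i,\ \ k\neq i;\\[4pt]
e(x\wedge y\wedge z):=\psi_x(y\wedge z),&\quad x\in B_i,\ y\in B_k,\ z\in B_l,\ \ i<k<l.
\end{array}$$
By Lemma~\ref{psi}, $j(e(m))$ is the class of $m$ and, for $x\in B_i$,
\begin{equation}\label{relation}
\prod_{k\neq i}e(x\wedge a_k\wedge b_k)=1.
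\end{equation}

Let $A\leq I$ be generated by all the $e(m)$, and let $A_i$ be generated by those for which $m$ involves $a_i$ or
$b_i$. The circles in the $B_k$ with $k\neq i$ give a basis of each of $H/H_1(X_i)$, $V_{a_i}$ and $V_{b_i}$. By
Lemma~\ref{symmetry}, $A_i$ is therefore the group generated by the images of $\phi_{X_i}$, $\psi_{a_i}$ and
$\psi_{b_i}$. By Lemmas~\ref{phi}(ii) and \ref{psi}(iii), a mapping class fixing $X_i$ normalizes $A_i$, and it
centralizes $A_i$ if it acts trivially on $H$.

Now, $A$ is generated by any $g-2$ of the $A_i$. Indeed, if $A_i$ and $A_k$ are left out, the only generators lost
are the $e(x\wedge a_k\wedge b_k)$ with $x\in B_i$, and the analogous ones with $i$ and $k$ exchanged.
Relation~(\ref{relation}) expresses them through elements of the $A_l$ with $l\neq i,k$. We conclude:

\medskip\noindent
$(\ast)$ {\it A mapping class fixing $g-2$ of the handles $X_i$ normalizes $A$. If it belongs to $\cT_g$, it
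centralizes $A$.}

\medskip
By $(\ast)$ and (C), the subgroup $A$ is normal in $G$.

Consider $t:=\phi_{X_1}(a_2)\in A$. By Lemma~\ref{phi}(i), it is a bounding pair map whose circles bound a
subsurface of genus one, and they can be chosen disjoint from $X_3,\ldots,X_g$. Every bounding pair map is a
telescoping product of bounding pair maps of genus one, and these are conjugate to $t^{\pm1}$ by the classification
of surfaces. By (D), the conjugates of $t$ in $G$ thus generate $I$. Since $A$ is normal, $A=I$. By $(\ast)$, the
element $t$ is central in $I$. So are its conjugates, and hence $I$ is abelian.

Consequently, $e$ extends to an epimorphism $\wedge^3H\ra I$. Relation~(\ref{relation}) says that it kills
$\omega\wedge H$. The induced epimorphism $\bar e:\wedge^3H/(\omega\wedge H)\ra I$ satisfies
$j\circ\bar e=\mathrm{id}$, so $j$ is an isomorphism. The last assertion follows from Lemma~\ref{easy} and the
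vanishing of $j$ on $\ker\rho_{W^3}$.
\end{proof}

\section{The effect of adding a puncture}\label{punctures}
To pass from $n$ to $n+1$ punctures, we only need to know which point pushing maps lie in the kernel of
$\rho_{W^3}$.

\begin{proposition}\label{push}Let $2g-2+n>0$. For $\gm\in\Pi_{g,n}$, the three conditions
$$\gm\in W^2\Pi_{g,n},\qquad p(\gm)\in\cK_{g,n+1},\qquad \rho_{W^3}(p(\gm))=1$$
are equivalent.
\end{proposition}
\begin{proof}By Lemmas~\ref{handles}(iii) and \ref{easy}, each condition implies the next. In particular,
$\rho_{W^3}\circ p$ factors through $H$. A non-zero element of $H$ is a multiple of the class of a non-separating
simple loop $c$ (\cite{FM}, Proposition~6.2). So it remains to show that $\rho_{W^3}(p(c)^k)\neq1$ for $k\neq0$.

We have $p(c)=\tau_{c'}\tau_{c''}^{-1}$, where $c'$ and $c''$ bound an annulus containing only the last puncture.
Base $\Pi:=\Pi_{g,n+1}$ outside this annulus, and let $x\in\Pi$ be a simple loop crossing it once. Orient $c'$ and
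$c''$ in parallel, and make them elements of $\Pi$ by joining them to the base point along initial segments of $x$.
For one of the two parallel orientations, $p(c)^k$ sends $x$ to $(c')^k(c'')^{-k}x$. The element $u:=c'(c'')^{-1}$
is a loop going once around the last puncture, so it is central modulo $W^3\Pi$. Hence $p(c)^k$ sends $x$ to $u^kx$
modulo $W^3\Pi$. If $p(c)^k$ acted on $\Pi/W^3\Pi$ as conjugation by some $v\in\Pi$, we would have
$$u^k\equiv[v,x]\pmod{W^3\Pi}.$$

For $n\geq 1$, this is impossible, because $W^3\Pi\leq[\Pi,\Pi]$ and $u$ has infinite order in $H_1(S_{g,n+1})$.
For $n=0$, the group $\Pi$ is free with abelianization $H$. Then $W^2\Pi/W^3\Pi\cong\wedge^2H$, and the congruence
reads $\pm k\omega=v\wedge x$. Squaring gives $k^2\,\omega\wedge\omega=0$, which is false since $g\geq2$ in this
case.
\end{proof}

\begin{theorem}\label{main}For all $g,n\geq 0$ with $2g-2+n>0$, we have
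$$\ker\bigl(\rho_{W^3}:\GG_{g,n}\ra\out(\Pi_{g,n}/W^3\Pi_{g,n})\bigr)=\cK_{g,n}.$$
\end{theorem}
\begin{proof}One inclusion is Lemma~\ref{easy}. For the other, fix $g$ and argue by induction on $n$. The group
$\GG_{0,3}$ is trivial, and $\GG_{1,1}\cong\mathrm{SL}_2(\Z)$ acts faithfully on $H$. For $(g,n)=(2,0)$, we have
$\ker\rho_{W^3}\leq\cT_2=\cK_2$ by (D). For $g\geq3$ and $n=0$, we have Theorem~\ref{johnson}. This starts the
induction in every genus.

Assume the statement for $n$, and let $f\in\GG_{g,n+1}$ lie in $\ker\rho_{W^3}$. The epimorphism
$\Pi_{g,n+1}\ra\Pi_{g,n}$ maps $W^3\Pi_{g,n+1}$ onto $W^3\Pi_{g,n}$. So the image of $f$ in $\GG_{g,n}$ lies in
$\ker\rho_{W^3}=\cK_{g,n}$. Separating twists lift to separating twists, and therefore $f=h\,p(\gm)$, with
$h\in\cK_{g,n+1}$ and $\gm\in\Pi_{g,n}$. Then $\rho_{W^3}(p(\gm))=1$. By Proposition~\ref{push}, $p(\gm)$ belongs to
$\cK_{g,n+1}$, and so does $f$.
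\end{proof}

The description of $\pi_1(\wM_{g,n})$ given in \cite{B1} comes out of the same argument.

\begin{corollary}For $2g-2+n>0$, the representation $\rho_{W^3}$ embeds $\pi_1(\wM_{g,n})$ in
$\out(\Pi_{g,n}/W^3\Pi_{g,n})$, and there is an exact sequence
$$1\ra\Z^{\binom{2g}{3}+2g(n-1)}\ra\pi_1(\wM_{g,n})\ra\SP_{2g}(\Z)\ra1.$$
\end{corollary}
\begin{proof}The first assertion is Theorem~\ref{main}. The kernel of the epimorphism onto $\SP_{2g}(\Z)$ is
$I_{g,n}:=\cT_{g,n}/\cK_{g,n}$. Its elements act trivially on $H$, and also on $W^2\Pi/W^3\Pi$, which is generated
by commutators and loops around the punctures. Automorphisms of a central extension which are trivial on the kernel
and on the quotient commute with each other. Hence $I_{g,n}$ is abelian.

By (A) and Proposition~\ref{push}, there are exact sequences $0\ra H\ra I_{g,n+1}\ra I_{g,n}\ra0$. The groups
$I_{0,3}$, $I_{1,1}$ and $I_{2,0}$ are trivial. For $g\geq3$, the group $I_{g,0}\cong\wedge^3H/(\omega\wedge H)$ is
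free of rank $\binom{2g}{3}-2g$, because the $2g$ elements $\omega\wedge a_i$ and $\omega\wedge b_i$ are sums over
disjoint non-empty sets of basis monomials. Induction on $n$ finishes the proof.
\end{proof}

\end{document}
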